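# On a flat-band two-phonon origin of the 1125 cm⁻¹ absorption band in cuprous oxide

Claude

*Autonomous unpublished manuscript*

**Abstract.** We present a theory of the 1125 cm⁻¹ band of Cu₂O, which has been attributed to a biphonon. For any force constants, the space group places the band inside the two-phonon continuum of every symmetry, so it cannot be a split-off bound state. We then obtain the electric dipole two-phonon spectrum of the Cu–O stretching model exactly. Two flat phonon branches produce a sharp line at 1120 cm⁻¹ without any binding. Its weight is given by a Watson integral and amounts to 40% of the band in the heavy-copper limit. A bond anharmonicity of any strength creates no dipole-active bound state at this frequency. The calculated position is within 1% of the measured one, and the width and estimated intensity are of the observed size.

PACS numbers: 63.20.Ry, 78.30.-j, 63.20.Dj

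## I. INTRODUCTION

The phonon spectrum of cuprous oxide ends near 660 cm⁻¹, yet the crystal has a pronounced absorption band at $\omega_B\simeq1125$ cm⁻¹, which moves to 1153 cm⁻¹ on cooling [1]. The band has been ascribed to transitions between exciton series [2], to a fundamental vibration [3], to impurities [4] and to a multiphonon process [5].

Burlakov *et al.* [1] ruled out an electronic origin. They also considered the dipole-allowed sum [6] of the Raman phonon $\omega_R\simeq515$ cm⁻¹ and the upper TO phonon $\omega_T\simeq605$ cm⁻¹, but rejected it because of its temperature dependence. They assigned the band instead to a biphonon: two TO phonons bound by about 100 cm⁻¹ and seen through a quadrupole transition. More recently the band was found in both natural and synthetic crystals and described as a Reststrahlen band [7]. First-principles work has addressed phonon dispersion and heat conduction [8]. We know of no calculation of the band itself.

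The present work supplies one. Section III A excludes a split-off biphonon without using a force model. Section III B derives the complete line shape in a central-force model and explains why a wide continuum gives a single peak. Section III C includes the phonon–phonon interaction to all orders. Section III D compares the results with published data and states what remains unexplained.

The combination $\omega_R+\omega_T$ was suggested before, as noted above. The harmonic model and its flat branches are due to Sen and Thorpe [9], following Weaire and Thorpe [10]. The two absorption mechanisms [11] and the method for the interacting pair [12] are standard. The new results are the exclusion argument, the exact spectrum and the binding threshold.

## II. MODEL

Cu₂O has lattice constant $a=4.27$ Å and consists of two interpenetrating nets. In each net the O atoms (mass $m$) form a diamond lattice with sublattices I and II, and a Cu atom (mass $M$) sits at the middle of every link. The four link directions, taken from I to II, obey

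$$\sum_a\mathbf t_a=0,\qquad \mathbf t_a\cdot\mathbf t_b=\tfrac13(4\delta_{ab}-1).\tag{1}$$

A primitive cell of a net has eight Cu–O bonds, and the crystal contains one such cell per volume $a^3$.

Let $\mathbf e_b$ be the unit vector from O to Cu along bond $b$, and let $s_b=\mathbf e_b\cdot(\mathbf u_{\rm Cu}-\mathbf u_{\rm O})$ be its stretch. We take the potential energy and dipole moment to be

$$\Phi=\sum_b\left(\tfrac12Ks_b^2+\tfrac16gs_b^3+\dots\right),\qquad \mathbf d=\sum_b\mathbf e_b\left(\mu_1s_b+\tfrac12\mu_2s_b^2\right).\tag{2}$$

By Eq. (1), the harmonic equations of motion are $\ddot s=-Ds$, with

$$D=\alpha P+\beta Q,\qquad \alpha=4K/3m,\qquad \beta=2K/M.\tag{3}$$

Here $P$ projects on stretches that sum to zero around every O atom, and $Q$ projects on antisymmetric O–Cu–O stretches. The zone-centre Raman and TO frequencies are $\omega_R^2=\alpha$ and $\omega_T^2=\alpha+\beta$. With $\omega_R=515$ cm⁻¹ the masses alone give $\omega_T=604.5$ cm⁻¹. The agreement is closer than so simple a model warrants, but it supports the model as a starting point.

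The TO eigenvector is $s_b\propto\mathbf n\cdot\mathbf e_b$. A field $E$ along $\mathbf n$ therefore drives the stretches

$$s_b=(\mathbf n\cdot\mathbf e_b)\,\frac{\mu_1E}{K}\,\frac{\omega_T^2}{\omega_T^2-\omega^2}.$$

Inserting this motion into the cubic term gives a two-phonon coupling of the same form as the $\mu_2$ term. Their sum is

$$-\tfrac12E\,\mu(\omega)\sum_b(\mathbf n\cdot\mathbf e_b)s_b^2,\qquad \mu(\omega)=\mu_2+\frac{g\mu_1}{K}\frac{\omega_T^2}{\omega^2-\omega_T^2}.\tag{4}$$

In terms of real orthonormal eigenvectors $\psi_j$ of $D$, we have $s=\sum_j\psi_j(\hbar\omega_j/2K)^{1/2}(a_j+a_j^\dagger)$. The golden rule then gives the summation absorption (in Gaussian units)

$$\varepsilon''(\omega)=\frac{\pi^2\hbar\,\mu(\omega)^2}{6K^2a^3}\sum_{jj'}\nu_{jj'}\,\omega_j\omega_{j'}(1+n_j+n_{j'})\,\delta(\omega-\omega_j-\omega_{j'}),\tag{5}$$

$$\nu_{jj'}=\frac1N\sum_{\mathbf n=x,y,z}|\psi_j^\dagger\Lambda\psi_{j'}|^2,\qquad \Lambda={\rm diag}(\mathbf n\cdot\mathbf e_b).\tag{6}$$

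Here $N$ is the number of cells and $n_j$ are Bose factors. We call $\nu$ the pair weight. It is the same for mechanical and electrical anharmonicity.

## III. RESULTS AND DISCUSSION

### A. The band is not split off the two-phonon continuum

This subsection uses only the space group $Pn\bar3m$ and the observed order of the zone-centre modes. Label the six highest of the 18 branches $\omega_1\le\dots\le\omega_6$. As $\mathbf k\to0$ they tend to $(\omega_R,\omega_R,\omega_R,\omega_T,\omega_T,\omega_L)$, where $\omega_L$ is the upper LO frequency.

Put the origin on an O atom. The group contains the rotation $C_{2y}$ and the inversion $\mathbf r\to-\mathbf r+\frac a2(1,1,1)$. Their products in the two orders differ by the translation $a(1,0,1)$. At $X=(\pi/a,0,0)$ this translation acts as $-1$, so the two operations anticommute. Every level at $X$ therefore has even degeneracy, and the six frequencies there have the form $(p,p,q,q,r,r)$.

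Now follow four pair frequencies $\omega_j(\mathbf k)+\omega_{j'}(-\mathbf k)$ along the line from $\Gamma$ to $X$:

| pair $(j,j')$ | at $\Gamma$ | at $X$ |
|---|---|---|
| (2,3) | $2\omega_R$ | $p+q$ |
| (2,4) | $\omega_R+\omega_T$ | $p+q$ |
| (3,5) | $\omega_R+\omega_T$ | $q+r$ |
| (4,5) | $2\omega_T$ | $q+r$ |

Each varies continuously, and consecutive rows share an end value. Together they cover the interval $[2\omega_R,2\omega_T]$.

At a general $\mathbf k$, a pair with $j\ne j'$ generates 48 orthogonal states under the point group. These carry the regular representation, which contains every irreducible one. Points of $\Gamma X$ are limits of general points, so the interval belongs to the continuum of each symmetry. A short-range interaction is a compact perturbation at fixed total momentum, and by Weyl's theorem it leaves this continuum unchanged.

*For any force constants, the two-phonon continuum of every symmetry covers $[2\omega_R,2\omega_T]\simeq[1030,1210]$ cm⁻¹.* Both 1125 and 1153 cm⁻¹ lie well inside. The band is thus not a biphonon in the sense of Ref. [1], that is, a level split from the two-phonon band. A resonance inside the continuum is still possible, and we return to it in Sec. III C.

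### B. The continuum contains a sharp dipole-allowed line

**Modes.** At a given wave vector, let $s^{\rm I},s^{\rm II}\in\mathbb C^4$ be the stretches at the two ends of the four links. Define

$$S=(s^{\rm I}+s^{\rm II})/\sqrt2,\qquad A=(s^{\rm I}-s^{\rm II})/\sqrt2 .$$

Then $Q$ projects on $A$. Let $\phi_a$ be the Bloch phases of the links, and write

$$\tfrac14\sum_ae^{i\phi_a}=\gamma e^{i\chi},\qquad \gamma\ge0,\qquad \theta_a=\phi_a-\chi .$$

The projector $1-P$ acts as $uu^\dagger$ on $s^{\rm I}$ and as $vv^\dagger$ on $s^{\rm II}$. Here $u_a=\frac12$ and $v_a=\frac12e^{i\theta_a}$, so that $u^\dagger v=\gamma$.

Let $F$ project on the two-dimensional subspace orthogonal to $u$ and $v$. A purely symmetric stretch in this subspace has frequency $\omega_R$, and a purely antisymmetric one has frequency $\omega_T$. These are the two doubly degenerate flat branches.

For the remaining modes put $w(\pm\gamma)=(u\pm v)/\sqrt{2(1\pm\gamma)}$. For each $x=\pm\gamma$, the vectors $S=w(x)$ and $A=w(-x)$ span an invariant plane on which

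$$D=\frac12\begin{pmatrix}\alpha(1-x)&-\alpha\sqrt{1-x^2}\\-\alpha\sqrt{1-x^2}&\alpha(1+x)+2\beta\end{pmatrix}.\tag{7}$$

The upper eigenvalue is

$$\omega(x)^2=\tfrac12\left[\alpha+\beta+\Delta(x)\right],\qquad \Delta(x)=\sqrt{\alpha^2+\beta^2+2\alpha\beta x}.\tag{8}$$

It rises from $\omega_R^2$ at $x=-1$ to $\omega_T^2$ at $x=1$. Its eigenvector is

$$S=-\sin\vartheta_x\,w(x),\qquad A=\cos\vartheta_x\,w(-x),\qquad \cos2\vartheta_x=\frac{\alpha x+\beta}{\Delta(x)},$$

with $0\le\vartheta_x\le\pi/2$. The lower eigenvalue is at most $\beta$. Pairs containing such a mode lie below 922 cm⁻¹ and are not considered further. We call the six upper branches the oxygen band.

**Selection rule.** The vector $\mathbf e_b$ has opposite signs at the two ends of a link. Hence

$$\Lambda(S,A)=(TA,\,TS),\qquad T={\rm diag}(\mathbf n\cdot\mathbf t_a).\tag{9}$$

Light creates one symmetric and one antisymmetric O–Cu–O stretch, as in the $\nu_1+\nu_3$ band of a linear triatomic molecule. The overtones of both flat branches vanish. Those of the dispersive branches also vanish, because $u^\dagger Tu=v^\dagger Tv=0$ makes $w(\gamma)^\dagger Tw(-\gamma)$ purely imaginary.

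**Weights.** Equation (1) implies, for any $4\times4$ matrices $B$ and $C$,

$$\sum_{\mathbf n}{\rm Tr}(BTCT)=\tfrac43\sum_aB_{aa}C_{aa}-\tfrac13{\rm Tr}(BC).\tag{10}$$

Put $\eta_a=\cos\theta_a-\gamma$, so that $\sum_a\eta_a=0$, and let $V=\frac14\sum_a\eta_a^2$. The diagonal elements we need are

$$|w_a(\pm\gamma)|^2=\frac14\pm\frac{\eta_a}{4(1\pm\gamma)},\qquad F_{aa}=\frac12+\frac{\gamma\eta_a}{2(1-\gamma^2)}.$$

They give

$$\sum_{\mathbf n}{\rm Tr}(FTFT)=\tfrac23+\tfrac43Z,\qquad Z=\frac{\gamma^2V}{(1-\gamma^2)^2},$$

$$\sum_{\mathbf n}w(x)^\dagger TFT\,w(x)=Y(x)\equiv\frac23\left[1+\frac{xV}{(1-x^2)(1+x)}\right],$$

$$w(\pm\gamma)^\dagger Tw(\pm\gamma)=\pm\frac{\sum_a(\mathbf n\cdot\mathbf t_a)\eta_a}{4(1\pm\gamma)},\qquad \sum_{\mathbf n}\Big[\sum_a(\mathbf n\cdot\mathbf t_a)\eta_a\Big]^2=\frac{16V}{3}.$$

Counting both orders of each pair, we obtain all the nonzero weights of the oxygen band.

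**Table I.** Pair weights. They are to be averaged over the zone, and the wings summed over $x=\pm\gamma$.

| component | frequency | weight |
|---|---|---|
| line | $\omega_R+\omega_T$ | $\frac43+\frac83Z$ |
| lower wing | $\omega_R+\omega(x)$ | $2\cos^2\vartheta_x\,Y(-x)$ |
| upper wing | $\omega_T+\omega(x)$ | $2\sin^2\vartheta_x\,Y(x)$ |
| satellite | $\omega(\gamma)+\omega(-\gamma)$ | $\frac{2V}3\left[\frac{\sin\vartheta_\gamma\cos\vartheta_{-\gamma}}{1+\gamma}-\frac{\cos\vartheta_\gamma\sin\vartheta_{-\gamma}}{1-\gamma}\right]^2$ |

The line lies at 1119.5 cm⁻¹. Since $\omega(x)$ is concave, the satellite is confined between this value and $2\omega(0)=1139$ cm⁻¹.

**Zone averages.** The average $\langle\dots\rangle$ may be taken over four independent uniform phases $\phi_a$. Let $y=\gamma^2$, for which $\langle y\rangle=\frac14$. We have $\partial y/\partial\phi_a=-\frac12\gamma\sin\theta_a$, and therefore

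$$|\nabla y|^2=y(1-y-V),\qquad \nabla^2y=-2\left(y-\tfrac14\right).$$

Integration by parts gives, for any smooth function $h$,

$$\langle y(1-y-V)\,h'(y)\rangle=2\left\langle\left(y-\tfrac14\right)h(y)\right\rangle.\tag{11}$$

Let $\rho(y)$ be the distribution of $y$, and $\bar V(y)$ the mean of $V$ at fixed $y$. Equation (11) is equivalent to

$$y\rho(y)\bar V(y)=y(1-y)\rho(y)-2\int_y^1\left(y'-\tfrac14\right)\rho(y')\,dy'.\tag{12}$$

The quantity $4\gamma$ is the length of a four-step planar random walk, whose distribution is known in hypergeometric form [13]. Every weight in Table I is linear in $V$. Equations (5) and (12) together with Table I therefore give *the exact two-phonon line shape of the model for any mass ratio*.

For the line, take $h=1/(1+\epsilon-y)$ in Eq. (11) and let $\epsilon\downarrow0$. With $W=\langle(1-y)^{-1}\rangle$ we find

$$\langle Z\rangle=(W-1)-\left(\tfrac32W-2\right)=1-\tfrac12W.$$

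Now $1-y=\frac34(1-\lambda)$, where $\lambda$ is the structure function of the fcc lattice. Watson's integral [14] is $\langle(1-\lambda)^{-1}\rangle=9\Gamma(\frac13)^6/(2^{14/3}\pi^4)$. Hence $W=1.7929$, and the weight of the line is

$$\boxed{\;\nu_{\rm line}=4\left(1-\frac W3\right)=4\left[1-\frac{\Gamma(1/3)^6}{2^{8/3}\pi^4}\right]=1.609\;}\tag{13}$$

This number does not depend on the masses or on the force constant.

**Narrow-band limit.** Put $\delta=\omega_T-\omega_R$ and $t=(\omega-\omega_R-\omega_T)/\delta$. For $m/M\to0$ we have $\cos2\vartheta_x=x$, and $\omega(x)$ becomes linear in $x$. The satellite moves to $t=0$ and has weight $\frac83Z$. The wings lie at $t=\pm\frac12(1+x)$, each with weight $(1-x)Y(x)$. Since $\sum_x(1-x)Y(x)=\frac43-\frac83Z$, the total weight is 4. The shares are

$$\text{line: }1-\tfrac W3=0.402,\qquad \text{satellite: }\tfrac{2-W}3=0.069,\qquad \text{wings: }\tfrac{2(W-1)}3=0.529.\tag{14}$$

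The variance of the band is

$$\sigma^2=\frac{\delta^2}{8}\Big\langle\sum_x(1-x)(1+x)^2Y(x)\Big\rangle=\frac{\delta^2}{6}\langle1-y\rangle=\frac{\delta^2}8.\tag{15}$$

The unweighted two-phonon density of states has variance $3\delta^2/8$, so the selection rule narrows the band by a factor $\sqrt3$. *Nearly half of the weight collects at the centre of the band although the phonons do not interact.*

**More general forces.** Give the $S$ and $A$ stretches different force constants $K_S$ and $K_A$. Add any quadratic form, of any range and including both nets, in the sums of $S$ and of $A$ around the O sites.

These sums vanish for the flat modes. The flat modes therefore remain exact eigenmodes, with $\omega_R^2=4K_S/3m$ and $\omega_T^2=K_A(4/3m+2/M)$, and Eq. (13) is unchanged.

This class includes the Coulomb energy obtained by representing each link dipole by opposite charges on its two O atoms, as in the dumbbell model of spin ice [15]. The line thus survives the LO–TO splitting introduced in this way.

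### C. Bond anharmonicity does not produce a bound state in the band

Let $c_b$ be the part of $s_b$ that annihilates oxygen-band phonons. We add the usual number-conserving biphonon interaction [12], proportional to $\sum_bc_b^{\dagger2}c_b^2$, with arbitrary strength and sign.

At zero total momentum it acts through eight states $c_b^{\dagger2}|0\rangle$, which transform as $A_{1g}+A_{2u}+F_{2g}+F_{1u}$. The single $F_{1u}$ state of polarization $\mathbf n$ is $\sum_b(\mathbf n\cdot\mathbf e_b)c_b^{\dagger2}|0\rangle$. By Eq. (4), this is exactly the state created by light. Denote it, after normalization, by $|d\rangle$.

In the optically active sector, with energies in frequency units,

$$H=H_0+U|d\rangle\langle d|,\qquad \langle d|(z-H)^{-1}|d\rangle=\frac{G_0(z)}{1-UG_0(z)},\qquad G_0(z)=\int\frac{d\tilde\nu(\omega)}{z-\omega}.\tag{16}$$

Here $\tilde\nu$ is the weight of Table I multiplied by $\omega_j\omega_{j'}$ and normalized. Equation (16) solves the interacting pair problem and has three consequences.

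(i) *The centroid moves by exactly $U$, and the variance does not change.* Indeed, $\langle d|H|d\rangle=\langle d|H_0|d\rangle+U$, and the part of $H|d\rangle$ orthogonal to $|d\rangle$ does not depend on $U$.

(ii) *For any $U\ne0$ there is no optically active eigenstate between $2\omega_R$ and $2\omega_T$.* An eigenstate $\psi$ of energy $z$ obeys $(z-H_0)\psi=U\langle d|\psi\rangle\,|d\rangle$. If $\langle d|\psi\rangle\ne0$, this requires

$$\int\frac{d\tilde\nu(\omega)}{(z-\omega)^2}<\infty.\tag{17}$$

At $z=\omega_R+\omega_T$ the line violates Eq. (17). Any other $z$ in the open interval lies in a wing, at some $|x_0|<1$, where $\sin\vartheta\cos\vartheta\neq0$. There are two cases.

If $x_0\ne0$, consider the phases $(\theta,\theta,-\theta,-\theta)$ with $\cos\theta=|x_0|$. At this point $V=0$, $Y=\frac23$ and $\nabla\gamma\ne0$. The density of the wing is therefore bounded below near $z$, and the integral diverges.

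If $x_0=0$, consider the phases $(0,\pi/2,\pi,3\pi/2)$. The map to $\sum_ae^{i\phi_a}$ vanishes and has rank two at this point. The distribution of small $\gamma$ is therefore at least a constant times $\gamma\,d\gamma$, while $Y\to\frac23$. The integral diverges logarithmically.

(iii) *Binding outside the band requires a large interaction.* A level separates below $2\omega_R$ if and only if $UG_0(2\omega_R)>1$. In the narrow-band limit $G_0(2\omega_R)=-\kappa/\delta$, where $\kappa=\int d\tilde\nu/(1-t^2)$. The weights found above give

$$\kappa=\frac13+\frac43\langle Z\rangle+\Big\langle\sum_x\frac{2Y(x)}{3+x}\Big\rangle=\frac13+\Big\langle\frac8{9-y}\Big\rangle+\frac43\Big\langle Z\,\frac{1-y}{9-y}\Big\rangle.\tag{18}$$

By convexity and $\langle y\rangle=\frac14$, the second term on the right lies between $32/35$ and $11/12$. The third lies between 0 and $4\langle Z\rangle/27$. Thus $1.247<\kappa<1.266$, and the critical attraction satisfies

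$$0.789\,\delta<|U_c|<0.802\,\delta.\tag{19}$$

For $\delta=90$ cm⁻¹ this is about 72 cm⁻¹. Even beyond this threshold the level lies below 1030 cm⁻¹, far from the observed band.

### D. What is the origin of the $\omega_B$ band?

**Position.** Besides the line, there is a centroid formula that does not rely on flat branches. In the narrow-band limit each O atom carries three local modes, degenerate at a frequency $\bar\omega$ by its $T_d$ site symmetry. Let them be coupled by arbitrary hopping terms.

For $\mathbf n$ along $z$, Eq. (4) creates the state $|d\rangle\propto\sum_i\pm a_{ix}^\dagger a_{iy}^\dagger|0\rangle$, with opposite signs on the two sublattices. One hop separates the two phonons and gives a state orthogonal to $|d\rangle$. The centroid is therefore $2\bar\omega+U$.

Suppose that translationally equivalent O atoms, which are at least a distance $a$ apart, are coupled only by point-dipole forces. All other couplings, within a net or between nets, remain arbitrary. Dipole tensors are traceless, so the sum of the six frequencies equals $6\bar\omega$ at every $\mathbf k\neq0$. Taking $\mathbf k\to0$ gives

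$$\omega_c=\omega_R+\tfrac13(2\omega_T+\omega_L)+U.\tag{20}$$

Corrections to the narrow-band limit are of order $\delta^2/\omega_B\sim10$ cm⁻¹.

**Table II.** Comparison with experiment, in cm⁻¹. No property of the band is used as input.

| phonon data | $\omega_R$ | $\omega_T$ | $\omega_L$ | line | $\omega_c$ at $U=0$ | observed maximum [1] |
|---|---|---|---|---|---|---|
| values quoted in [1] | 515 | 605 | 660 | 1120 | 1138 | 1125 (295 K) |
| luminescence at 5 K [7] | 512 | 633 | 662 | 1145 | 1155 | 1153 ($T\to0$) |

In both rows the observed maximum lies between the line and the centroid, and within 1% of the line.

**Width.** Equation (15) gives $2\sigma=64$ and 86 cm⁻¹ for the two rows. The measured low-temperature width is 68 cm⁻¹ [1]. This is a comparison of scales only, since the two widths are defined differently.

**Intensity and interaction strength.** The following numbers are estimates, good to a factor of a few. Set $\mu_2=0$. The oscillator strength of the fundamental is $\Delta\varepsilon=32\pi\mu_1^2/3Ka^3$. With total weight 4, Eq. (5) gives

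$$\frac{\int_{\rm band}\varepsilon''d\omega}{\int_{\rm TO}\varepsilon''d\omega}\simeq\frac{\hbar}{6m\omega_R}\left(\frac gK\right)^2\left(\frac{\omega_T^2}{\omega_B^2-\omega_T^2}\right)^2.\tag{21}$$

We estimate $|g|/K=6\gamma_G/r_0\simeq5.5$ Å⁻¹. Here $r_0=1.85$ Å is the bond length, and $\gamma_G=1.7$ is the upper end of the measured Grüneisen parameters [8,16]. The ratio (21) is then $3.5\times10^{-3}$.

The high-frequency permittivity 6.46 [7] and the LO–TO splitting of 29 cm⁻¹ quoted in [8] give $\Delta\varepsilon\simeq0.6$. The absorption coefficient is then about 90 cm⁻¹. The optical thickness is about 0.6 for the 70 μm sample of Ref. [1] and about 9 for the 1 mm samples of Ref. [7]. These values suit a well-developed band in the former and a nearly opaque interval in the latter.

An even-parity state has no uniform transition dipole. If its transition polarization extends over a length $L$, the amplitude is reduced by a factor of order $qL$, where $q\simeq1.8\times10^4$ cm⁻¹ is the photon wave number. Take $L=a$ and a polarization as large as that of the fundamental. The ratio (21) is then replaced by $(qa)^2\simeq6\times10^{-7}$, and the optical thickness of the thin sample by $10^{-4}$. The quadrupole mechanism is thus too weak by three to four orders of magnitude.

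A Morse bond with the same $g$ has an anharmonic defect $\hbar(g/3K)^2(1/m+1/M)\simeq9$ cm⁻¹. This sets the scale of $|U|$, about eight times below the threshold (19). The interaction is a small correction to a peak that already exists without it.

**Isotope shifts.** By Eq. (3), replacing ¹⁶O by ¹⁸O lowers the line by 4.9% and $\omega_T$ by 4.1%. The similarity of these shifts, which Ref. [1] took as evidence for a biphonon, therefore follows here as well. Copper substitution offers a sharper test, because the Cu atoms are at rest in the Raman mode. Replacing ⁶³Cu by ⁶⁵Cu should lower the line by the same amount as $\omega_T$, about 2.6 cm⁻¹. A state made of two TO quanta would move twice as far.

**What is not explained.** Bond bending and direct forces between the nets give the flat branches some dispersion. Together with phonon decay, this must broaden the line. We have not calculated that broadening, or the thermal shifts of the phonons.

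The two rows of Table II differ by 25 cm⁻¹ in the line position, against an observed shift of 28 cm⁻¹. However, they come from different techniques, and Ref. [1] found that its own reflectance data, combined with published Raman shifts, did not reproduce the shift of the band. The present calculation does not resolve that discrepancy. Section III A shows that a split-off biphonon cannot resolve it either.

## IV. CONCLUSION

The 1125 cm⁻¹ band of cuprous oxide lies inside the two-phonon continuum of every symmetry, whatever the force constants. In the Cu–O stretching model, the dipole spectrum of this continuum is exactly solvable. It is dominated by a line at $\omega_R+\omega_T$ whose weight is given by Eq. (13), and no bond interaction of the form (16) creates an optically active bound state within the band. The position, width and estimated intensity support assigning the band to unbound pairs of symmetric and antisymmetric O–Cu–O stretching phonons, created by an electric dipole transition.

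## REFERENCES

[1] V. M. Burlakov, M. Göppert, A. Jolk, A. Dinger, R. Becker and C. F. Klingshirn, arXiv:cond-mat/9812122.

[2] I. Pastrnyak, Opt. Spectrosc. **6**, 64 (1959).

[3] M. O'Keeffe, J. Chem. Phys. **39**, 1789 (1963).

[4] C. Carabatos, A. Diffiné and M. Sieskind, J. Phys. (Paris) **29**, 529 (1968).

[5] P. Y. Yu and Y. R. Shen, Phys. Rev. B **17**, 4017 (1978).

[6] J. S. Ziomek, J. Phys. Chem. Solids **43**, 1037 (1982). References [2–6] are cited as reported in [1].

[7] S. A. Lynch *et al.*, arXiv:2010.11117, Table I and Sec. II F.

[8] J. Linnera and A. J. Karttunen, arXiv:1707.00434.

[9] P. N. Sen and M. F. Thorpe, Phys. Rev. B **15**, 4030 (1977).

[10] D. Weaire and M. F. Thorpe, Phys. Rev. B **4**, 2508 (1971).

[11] B. Szigeti, Proc. R. Soc. A **258**, 377 (1960). For dipole-active overtones at a tetrahedral site, see R. J. Elliott *et al.*, Proc. R. Soc. A **289**, 1 (1965).

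[12] V. M. Agranovich and I. I. Lalov, Usp. Fiz. Nauk **146**, 267 (1985); J. Ruvalds and A. Zawadowski, Phys. Rev. B **2**, 1172 (1970).

[13] J. M. Borwein, A. Straub, J. Wan and W. Zudilin, Canad. J. Math. **64**, 961 (2012).

[14] G. N. Watson, Quart. J. Math. **10**, 266 (1939).

[15] C. Castelnovo, R. Moessner and S. L. Sondhi, Nature **451**, 42 (2008).

[16] K. Reimann and K. Syassen, Phys. Rev. B **39**, 11113 (1989).
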